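\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lag}{\mathsf{L}}
\newcommand{\Eul}{\mathsf{M}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of $\alpha$-dissipative stability]{A short proof of existence and Lipschitz stability for $\alpha$-dissipative solutions of the two-component Hunter--Saxton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grunert and Nordli proved that the two-component Hunter--Saxton system has global $\alpha$-dissipative solutions, which depend Lipschitz continuously on the data with respect to a time-dependent family of metrics. We give a short, self-contained proof with the same hypotheses, the same metrics, and a smaller Lipschitz constant. The case analysis of the original stability proof is replaced by one inequality between two affine functions stopped at zero.
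\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem on the real line for the two-component Hunter--Saxton (2HS) system
\begin{subequations}\label{2HS}
\begin{align}
u_t+uu_x&=\frac14\Big(\int_{-\infty}^x(u_x^2+\rho^2)\,dz-\int_x^\infty(u_x^2+\rho^2)\,dz\Big),\\
\rho_t+(u\rho)_x&=0.
\end{align}
\end{subequations}
The system arises in Pavlov's work on dark matter \cite{P}. For $\rho=0$ it reduces to the equation by which Hunter and Saxton described nematic liquid crystals \cite{HS}.

The slope $u_x$ can become unbounded in finite time, and the energy $(u_x^2+\rho^2)\,dx$ can then concentrate on a null set. The following example shows this wave breaking, together with the estimate on which our proof rests.

\begin{example}
Let $c>0$, $\rho_0=0$, and $u_0(x)=-c\min(x^+,1)$. The solution consists of two flat pieces joined by a ramp of width $(1-\frac12ct)^2$ and slope $-c/(1-\frac12ct)$. At time $2/c$ the ramp has shrunk to a point, which carries the whole energy $c^2$. A ramp with $0<\bar c<c$ collapses later, and the delay is not bounded by a fixed multiple of $c-\bar c$. The product of the delay and the delayed energy is:
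\begin{equation}\label{ramp}
\bar c^2\Big(\frac2{\bar c}-\frac2c\Big)\le2(c-\bar c).
\end{equation}
\end{example}

How a solution continues depends on what is done with the concentrated energy. Keeping it gives conservative solutions, for which Lipschitz metrics were constructed in \cite{BHR,CGH,N}. Discarding it gives dissipative solutions \cite{BC,W}. Grunert, Holden, and Raynaud \cite{GHR15}, working with the two-component Camassa--Holm system, proposed to discard a fixed fraction $\alpha$. Grunert and Nordli \cite{GN} let this fraction depend on the position of the breaking, and proved existence and Lipschitz stability of the resulting $\alpha$-dissipative solutions of \eqref{2HS}. Their Lagrangian estimate has since been used in numerical analysis \cite{CG1}.

For the scalar equation, Grunert and Tandy \cite{GT1,GT2} later constructed other metrics, which do not depend on time. The Lagrangian estimate in \cite{GT1}, for constant $\alpha$, is short. However, its distance charges the full energy of each characteristic whose two breaking times differ, even slightly, so it does not yield the estimate of \cite{GN}. Also for constant $\alpha$, Gao and Liu \cite{GL} recently obtained existence, uniqueness, and long-time asymptotics for the 2HS system from explicit characteristics.

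We reprove the results of \cite{GN} in full, as Theorems \ref{thm:existence} and \ref{thm:main}. The original stability proof sorts the characteristics by whether neither, one, or both of two solutions have broken, and by which of them are going to break. It then runs through the cases for five quantities in turn. We instead assign the breaking time zero, rather than infinity, to a characteristic that never breaks. The piecewise defined ingredients of the metric are then given on every characteristic by the two formulas \eqref{stopped}, and a weighted form of \eqref{ramp}, Lemma \ref{lem:delay}, controls all of them. The other long step in \cite{GN}, the passage from $L^2$ to $L^1$ when only one solution is normalized, becomes an application of Chebyshev's inequality (Lemma \ref{lem:L1}). The same lemmas show that the Lipschitz constant grows at most exponentially, whereas the constant in \cite{GN} grows like $e^{Ct^3}$.

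The notion of solution and the metrics are those of \cite{GN}. So is the idea of trading a time integral of the energy density for an increment of the velocity gradient, which occurs in several of the cases there and again in \cite{CG2}. The change of coordinates and the treatment of relabeling go back to \cite{HR,GHR13,GHR14,N}. We prove everything that we use from these papers.

In Section \ref{sec:lagrange} the Lagrangian solution is obtained from a single contraction. In Section \ref{sec:euler} it is transferred to Eulerian coordinates. Section \ref{sec:stability} contains the new stability argument, and the appendix compares the constants.

\section{Solutions in Lagrangian coordinates}\label{sec:lagrange}

Throughout, $\alpha\in W^{1,\infty}(\R)$, and either $0\le\alpha(x)<1$ for all $x$ or $\alpha\equiv1$. We put $\lambda=\|\alpha'\|_\infty$. A Lagrangian state is a tuple $X=(y,U,H,r,V)$ of functions of a label $\xi\in\R$. Here $y$ is the position, $U$ the velocity, $r$ the mass density, and $H$ and $V$ are the initial and the remaining cumulative energy. We abbreviate
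\[
q=y_\xi,\qquad w=U_\xi,\qquad h=H_\xi,\qquad v=V_\xi,\qquad H_\infty=\|h\|_1 .
\]

\begin{definition}\label{def:F}
We write $X\in\F$ if
\begin{itemize}
\item[(i)] $y-\Id,U,H,V\in W^{1,\infty}$, $\ q-1,w,h,r,v\in L^2\cap L^\infty$, and $H$ and $V$ vanish at $-\infty$,
\item[(ii)] almost everywhere $q\ge0$, $0\le v\le h$, and $qv=w^2+r^2$, and $q+h$ is bounded below by a positive constant.
\end{itemize}
A state is normalized if $y+H=\Id$. The set $\F_i^\alpha$ of initial states consists of the $X\in\F$ with $V=H$ and, if $\alpha\equiv1$, with $q>0$ almost everywhere. Its normalized elements form $\F_{i,0}^\alpha$.
\end{definition}

Given $X_0\in\F_i^\alpha$, we discard the null set of labels on which these conditions fail, and set
\begin{equation}
\sigma(\xi)=\begin{cases}-2w_0(\xi)/h(\xi),&\text{if }w_0(\xi)<0\text{ and }r(\xi)=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}
A positive $\sigma$ will be the breaking time, while $\sigma=0$ means that there is no breaking at positive times. The Lagrangian system of \cite{GN} reads
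\begin{subequations}\label{system}
\begin{align}
y_t&=U,\qquad H_t=0,\qquad r_t=0,\\
U_t&=\frac12V-\frac14V(\infty,t)=\frac14\int_\R\sgn(\xi-\eta)\,v(\eta,t)\,d\eta,\label{system U}\\
v(\xi,t)&=h(\xi)\Big(1-\alpha\big(y(\xi,\sigma(\xi))\big)\one_{\{0<\sigma(\xi)\le t\}}\Big).\label{system v}
\end{align}
\end{subequations}
It is understood in integrated form, with $y-\Id$ bounded and continuous on each strip $\R\times[0,T]$. Energy that is already concentrated at $t=0$ is kept, as the condition $X(0)=X_0$ requires (cf.\ \cite{GT2}). Note that
\begin{equation}\label{acceleration}
|U_t|\le\tfrac14H_\infty .
\end{equation}

\begin{lemma}\label{lem:lagrange}
For every $X_0\in\F_i^\alpha$ the system \eqref{system} has exactly one global solution $X(t)=S_tX_0$ with $X(0)=X_0$. It stays in $\F$ and satisfies
\begin{equation}\label{lower}
q+h\ge e^{-t/2}(q_0+h).
\end{equation}
For $t>0$,
\begin{equation}\label{zero set}
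q=0\quad\Longleftrightarrow\quad\sigma=t,\ \text{ or }\ 0<\sigma<t\text{ and }\alpha\equiv1 .
\end{equation}
\end{lemma}

\begin{proof}
With $v$ given by \eqref{system v}, the system is a fixed point equation for $y$ alone:
\[
y(\xi,t)=y_0(\xi)+tU_0(\xi)+\frac14\int_0^t(t-s)\int_\R\sgn(\xi-\eta)\,v(\eta,s)\,d\eta\,ds .
\]
The right-hand side maps $\Id+C_b(\R\times[0,T])$ into itself. Give this space Bielecki's weighted distance $\sup e^{-\gamma t}|y-\tilde y|$. If $y$ and $\tilde y$ are at distance $\varepsilon$, then $\|v(s)-\tilde v(s)\|_1\le\lambda H_\infty e^{\gamma s}\varepsilon$, so their images are at distance at most $\lambda H_\infty\varepsilon/(4\gamma^2)$. For large $\gamma$ the map is a contraction, for every $T$.

By Fubini's theorem, $w=w_0+\frac12\int_0^tv\,ds$ and $q=q_0+\int_0^tw\,ds$. This gives Definition \ref{def:F}(i). If $\sigma>0$, then $w_0=-\frac12\sigma h$ and $q_0=w_0^2/h=\frac14\sigma^2h$. Hence, for all $t\ge0$,
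\begin{equation}\label{explicit}
\begin{aligned}
w&=\tfrac12(t-\sigma)v,&q&=\tfrac14(t-\sigma)^2v,&r&=0&&\text{if }\sigma>0,\\
w&=w_0+\tfrac12th,&q&=q_0+tw_0+\tfrac14t^2h,&v&=h&&\text{if }\sigma=0 .
\end{aligned}
\end{equation}
In both lines $qv=w^2+r^2$. In the second line $q>0$ for $t>0$: if $h=0$ then $q=q_0>0$, and if $h>0$ then $r\ne0$ or $w>0$. Thus $q\ge0$, and \eqref{zero set} follows from the first line. Finally, $|q_t|=|w|\le\sqrt{qh}\le\frac12(q+h)$ gives \eqref{lower}.
\end{proof}

\begin{definition}
Let $G$ be the group of homeomorphisms $f$ of $\R$ with $f-\Id$, $f^{-1}-\Id\in W^{1,\infty}$ and $f_\xi-1\in L^2$. For $X\in\F$ and $f\in G$ put
\[
X\bullet f=\big(y\circ f,U\circ f,H\circ f,(r\circ f)f_\xi,V\circ f\big),\qquad\Pi X=X\bullet(y+H)^{-1}.
\]
\end{definition}

Under this relabeling each of $q,w,h,r,v$ transforms as a density, $\psi\mapsto(\psi\circ f)f_\xi$. So $\F$, $\F_i^\alpha$, and $H_\infty$ are preserved, and $\sigma$ becomes $\sigma\circ f$. Definition \ref{def:F} gives $y+H\in G$, and $\Pi X$ is normalized. A change of variables in \eqref{system U} shows that $X(t)\bullet f$ is again a solution. By uniqueness,
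\begin{equation}\label{equivariance}
S_t(X_0\bullet f)=(S_tX_0)\bullet f .
\end{equation}

\section{Solutions in Eulerian coordinates}\label{sec:euler}

An Eulerian state contains the remaining energy $\mu$ and the transported initial energy $\nu$. The subscripts $ac$ and $s$ refer to the Lebesgue decomposition.

\begin{definition}\label{def:D}
We write $Y=(u,\rho,\nu,\mu)\in\D^\alpha$ if
\begin{itemize}
\item[(i)] $u\in L^\infty$, $u_x,\rho\in L^2$, and $\mu\le\nu$ are finite positive Radon measures with $\mu_{ac}=(u_x^2+\rho^2)\,dx$,
\item[(ii)] in the case $\alpha<1$, $\frac{d\mu}{d\nu}>0$, and $\frac{d\mu}{d\nu}=1$ at almost every point where $u_x<0$ or $\rho\ne0$,
\item[(iii)] in the case $\alpha\equiv1$, $\mu=\nu_{ac}$.
\end{itemize}
The set $\D_0^\alpha$ of initial data consists of the $Y\in\D^\alpha$ with $\mu=\nu$.
\end{definition}

\begin{definition}
For $X\in\F$ let $\Eul X=(u,\rho,\nu,\mu)$ be given by
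\[
u\circ y=U,\qquad\rho\,dx=y_\#(r\,d\xi),\qquad\nu=y_\#(h\,d\xi),\qquad\mu=y_\#(v\,d\xi).
\]
For $Y\in\D_0^\alpha$ let $\Lag Y=(y,U,H,r,H)$ be given by
\begin{equation}\label{L}
\begin{gathered}
y(\xi)=\sup\{x\mid x+\nu((-\infty,x))<\xi\},\\
U=u\circ y,\qquad H=\Id-y,\qquad r=(\rho\circ y)q .
\end{gathered}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:push}
Let $y$ be nondecreasing and Lipschitz with $y-\Id$ bounded, and let $P$ be the set where $y$ has a positive derivative. Then $y_\#(q\,d\xi)=dx$. For $\psi\in L^1_{\mathrm{loc}}$, the absolutely continuous and singular parts of $y_\#(\psi\,d\xi)$ are $y_\#(\psi\one_P\,d\xi)$ and $y_\#(\psi\one_{P^c}\,d\xi)$. The density $F$ of the former satisfies $F\circ y=\psi/q$ on $P$.
\end{lemma}

\begin{proof}
The integral of $q$ over the interval $y^{-1}([x_1,x_2])$ is $x_2-x_1$, which is the first claim. A point of $P$ is the only point in its fiber. So $F$ is well defined on the Borel set $y(P)$, and $y_\#(\psi\one_P\,d\xi)=y_\#((F\circ y)q\,d\xi)=F\,dx$. The complement of $y(P)$ has preimage $P^c$. It therefore carries $y_\#(\psi\one_{P^c}\,d\xi)$ and has measure $\int_{P^c}q\,d\xi=0$.
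\end{proof}

\begin{proposition}\label{prop:maps}
For $X\in\F$ the state $\Eul X$ is well defined, is unchanged by relabeling, and satisfies Definition \ref{def:D}(i). If $X$ is normalized, then $(y,U,H,r)$ is recovered from $\Eul X$ by \eqref{L}. The map $\Lag$ is a bijection from $\D_0^\alpha$ onto $\F_{i,0}^\alpha$ with inverse $\Eul$.
\end{proposition}

\begin{proof}
Since $w=r=0$ almost everywhere on $P^c$, the function $U$ is constant on the fibers of $y$, and the measures $du=y_\#(w\,d\xi)$ and $y_\#(r\,d\xi)$ are absolutely continuous. On $P$ we get $u_x\circ y=w/q$ and $\rho\circ y=r/q$, and hence $v/q=(u_x^2+\rho^2)\circ y$. This identifies $\mu_{ac}$ and gives $u_x,\rho\in L^2$. Invariance under relabeling is a change of variables. If $y+H=\Id$, then the fibers of $y$ are
\begin{equation}\label{fibers}
y^{-1}(x)=\big[x+\nu((-\infty,x)),\ x+\nu((-\infty,x])\big],
\end{equation}
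which gives \eqref{L}.

Conversely, let $Y\in\D_0^\alpha$. The function $y$ in \eqref{L} has the fibers \eqref{fibers}. So $y$ and $H$ are nondecreasing with sum $\Id$, hence Lipschitz. Also $H(-\infty)=0$, $H\le\nu(\R)$, and $y_\#(h\,d\xi)=\nu$. Lemma \ref{lem:push} shows that $U$ is a primitive of $w=(u_x\circ y)q$, and that $h/q=(u_x^2+\rho^2)\circ y$ almost everywhere on $P$. Thus $w^2+r^2=qh\le h\le1$, so that $\Lag Y\in\F$ and $\Eul\Lag Y=Y$. Finally, for a normalized state, $\nu$ is absolutely continuous exactly when $q>0$ almost everywhere, because $h=1$ almost everywhere on $P^c$. So the extra conditions for $\alpha\equiv1$ correspond to each other.
\end{proof}

\begin{definition}
A family $Y(t)\in\D^\alpha$, $t\ge0$, with $Y(0)=Y_0$ is an $\alpha$-dissipative solution of \eqref{2HS} if the following hold.
\begin{itemize}
\item[(a)] $u\in C^{0,1/2}(\R\times[0,T])$ for all $T$, the measures $\rho\,dx$ and $\nu$ are weak-star continuous in time, and $\nu(t)(\R)$ is constant.
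\item[(b)] For all $\phi\in C_c^\infty(\R\times[0,\infty))$, with $\phi\ge0$ in the last line,
\begin{gather*}
\iint\Big(u\phi_t+\frac12u^2\phi_x+\frac14\Big(\int_{-\infty}^xd\mu-\int_x^\infty d\mu\Big)\phi\Big)dx\,dt=-\int u_0\phi|_{t=0}\,dx,\\
\iint(\phi_t+u\phi_x)\rho\,dx\,dt=-\int\rho_0\phi|_{t=0}\,dx,\\
\iint(\phi_t+u\phi_x)\,d\mu(t)\,dt\ge-\int\phi|_{t=0}\,d\mu_0 .
\end{gather*}
\item[(c)] $\mu$ is weak-star right continuous. At each $t>0$ it has a weak-star left limit $\mu^-$, and $\mu(t)=\mu^-_{ac}+(1-\alpha)\mu^-_s$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:existence}
For every $Y_0\in\D_0^\alpha$ the family $T_tY_0=\Eul S_t\Lag Y_0$ is a global $\alpha$-dissipative solution with initial data $Y_0$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:maps} gives the initial value and Definition \ref{def:D}(i). If $\alpha\equiv1$, then $v=h\one_{\{q>0\}}$ by \eqref{zero set}, so $\mu=\nu_{ac}$. If $\alpha<1$, then $v>0$ wherever $h>0$, so $d\mu/d\nu>0$. Where $w<0$ or $r\ne0$ we have $q>0$ and, by \eqref{explicit}, $(d\mu/d\nu)\circ y=v/h=1$. Thus $T_tY_0\in\D^\alpha$.

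(a) We have $\|u_x\|_2^2\le\nu(t)(\R)=H_\infty$, which gives H\"older continuity in $x$. For $x=y(\xi,t)$,
\[
|u(x,t)-u(x,s)|\le|U(\xi,t)-U(\xi,s)|+\big(H_\infty|y(\xi,t)-y(\xi,s)|\big)^{1/2},
\]
and \eqref{acceleration} gives H\"older continuity in $t$. For $\psi\in C_c(\R)$, the integrals $\int\psi(y)r\,d\xi$ and $\int\psi(y)h\,d\xi$ are continuous in $t$ by dominated convergence.

(b) Evaluate $\phi$ and its derivatives at $(y(\xi,t),t)$. Then
\[
\partial_t(\phi Uq)-\partial_\xi\big(\tfrac12\phi U^2\big)=\big(U\phi_t+\tfrac12U^2\phi_x+U_t\phi\big)q .
\]
On $P$ we have $V=\mu((-\infty,y))=\mu((-\infty,y])$, so integration in $\xi$ and $t$ yields the first identity. The other two lines follow from $\frac d{dt}\phi=\phi_t+U\phi_x$, since $r$ is constant in time and, for $\phi\ge0$,
\[
\int_0^\infty v\,\frac d{dt}\phi\,dt=-h\phi|_{t=0}+\big((h-v)\phi\big)\big|_{t=\sigma}\ge-h\phi|_{t=0}.
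\]

(c) For each label, $v$ is right continuous in time and has a left limit $v^-\le h$. By dominated convergence, $\mu$ is right continuous and $\mu^-=y_\#(v^-d\xi)$. By \eqref{system v} and \eqref{zero set}, $v^--v=\alpha(y)v^-\one_{\{q=0\}}$. Lemma \ref{lem:push} turns this into $\mu^--\mu=\alpha\mu_s^-$.
\end{proof}

\section{Lipschitz stability}\label{sec:stability}

We first recall the metrics of \cite{GN}. For $X\in\F$ let $\Omega_d(X)=\{w<0,\ r=0\}$ be the set of labels that are still going to break, and put
\[
(p,k)=\begin{cases}\big(-w,\ (1-\alpha(y))h\big)&\text{on }\Omega_d(X),\\(0,\ v)&\text{elsewhere.}\end{cases}
\]
The three auxiliary functions of \cite{GN} are then
\[
g=q+k,\qquad g_2=-\lambda H_\infty p,\qquad g_3=-\lambda Up .
\]
When two states $X$ and $\bar X$ are compared, $\Delta$ denotes the difference of corresponding quantities. For example, $\Delta(Uh)=Uh-\bar U\bar h$.

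\begin{definition}
For $X,\bar X\in\F$ let
\begin{align*}
\tilde d(X,\bar X)&=\|\Delta y\|_\infty+\|\Delta U\|_\infty+\lambda\|\Delta(Uh)\|_2+\|\Delta h\|_1\\
&\quad+\|\Delta q\|_2+\|\Delta w\|_2+\|\Delta h\|_2+\|\Delta r\|_2\\
&\quad+\|\Delta g\|_2+\|\Delta g_2\|_2+\|\Delta g_3\|_2,\\
J(X,\bar X)&=\inf_{f\in G}\tilde d(X\bullet f,\bar X)+\inf_{f\in G}\tilde d(X,\bar X\bullet f).
\end{align*}
Let $\D_0^{\alpha,M}=\{Y\in\D_0^\alpha\mid\nu(\R)\le M\}$. For $Y_0,\bar Y_0\in\D_0^{\alpha,M}$ and $t\ge0$ let
\[
d_M(t,Y_0,\bar Y_0)=\inf\sum_{j=1}^nJ\big(\Pi S_tX^{j-1},\Pi S_tX^j\big),
\]
where the infimum runs over all finite chains $\Lag Y_0=X^0,X^1,\dots,X^n=\Lag\bar Y_0$ of states in $\F_{i,0}^\alpha$ with $H_\infty\le M$.
\end{definition}

The function $d_M$ is called $d_{\D_0^{\alpha,M}}$ in \cite{GN}. By construction it is symmetric and satisfies the triangle inequality. The next proposition, whose proof follows \cite{GHR13,GHR14,GN}, shows that it is a metric on the states reached at time $t$.

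\begin{proposition}
We have $d_M(t,Y_0,\bar Y_0)=0$ if and only if $T_tY_0=T_t\bar Y_0$.
\end{proposition}

\begin{proof}
Let $X,\bar X$ be normalized, $f\in G$, and $\varepsilon=\tilde d(X\bullet f,\bar X)$. Since $f-\Id=(y+H)\circ f-(\bar y+\bar H)$, we have $\|f-\Id\|_\infty\le\varepsilon$. Also $q,|w|,|r|\le1$. So $\|y-\bar y\|_\infty$ and $\|U-\bar U\|_\infty$ are at most $2\varepsilon$, and for an interval $K$ of length at most one,
\[
\Big|\int_K(r-\bar r)\Big|\le\Big|\int_Kr-\int_{f(K)}r\Big|+\Big|\int_K\big((r\circ f)f_\xi-\bar r\big)\Big|\le3\varepsilon .
\]
These three quantities are thus at most $3J(X,\bar X)$, and they are subadditive along chains.

Now let $X=\Pi S_t\Lag Y_0$ and $\bar X=\Pi S_t\Lag\bar Y_0$. If $d_M(t,Y_0,\bar Y_0)=0$, it follows that $X$ and $\bar X$ share $(y,U,H,r)$. By Proposition \ref{prop:maps} the same is true if $T_tY_0=T_t\bar Y_0$. These four functions determine $V$. Indeed, $v=h$ for $t=0$. For $t>0$ we have $v=(w^2+r^2)/q$ where $q>0$, and $v=(1-\alpha(y))h$ where $q=0$, by \eqref{zero set}. So either condition implies $X=\bar X$, which in turn implies both.
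\end{proof}

We turn to the time evolution, and omit the label from the notation. By \eqref{explicit}, a solution has $\Omega_d(X(s))=\{s<\sigma\}$. Therefore, for every label and every $s\ge0$,
\begin{equation}\label{stopped}
p(s)=\tfrac12h\,(\sigma-s)^+,\qquad k(s)=k(0)-h\big(\alpha(y(s\wedge\sigma))-\alpha(y_0)\big),
\end{equation}
where $s\wedge\sigma=\min(s,\sigma)$.

Fix a time $t$ and two solutions with data $X_0,\bar X_0\in\F_i^\alpha$. Given real weights $c$ and $\bar c$, which may depend on the label but not on time, put
\[
N(c)=|\Delta(cp(0))|+\tfrac12t\,|\Delta(ch)| .
\]

\begin{lemma}\label{lem:delay}
For $0\le s\le t$ we have $|\Delta(cp(s))|\le N(c)$. In particular, if $\sigma\le t\wedge\bar\sigma$, then
\begin{equation}\label{delay}
|\bar c|\,\bar h\,(\bar\sigma-\sigma)\le2N(c).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry let $\sigma\le\bar\sigma$. Up to time $\sigma$ we have $\Delta(cp(s))=\Delta(cp(0))-\frac12s\Delta(ch)$. From then on $|\Delta(cp(s))|=|\bar c|\bar p(s)$, which does not increase. The choice $s=\sigma$ gives \eqref{delay}.
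\end{proof}

We use the weights $1$, $\lambda H_\infty$, and $\lambda U_0$. For the last two, $N(c)$ equals
\[
N_2=|\Delta g_2(0)|+\tfrac12t\lambda|\Delta(H_\infty h)|,\qquad N_3=|\Delta g_3(0)|+\tfrac12t\lambda|\Delta(U_0h)| .
\]
We also set
\[
W=\int_0^t|\Delta v(s)|\,ds,\qquad m(t)=\sup_{s\le t}\|\Delta y(s)\|_\infty,
\]
and note that
\begin{equation}\label{crude}
|\Delta v|\le\max(h,\bar h)\le|\Delta h|+\bar h .
\end{equation}

\begin{lemma}\label{lem:loss}
For every label,
\begin{align}
W&\le2t|\Delta h|+2|\Delta w_0|+\int_0^t|\Delta k|\,ds,\label{W}\\
|\Delta k(t)-\Delta k(0)|&\le|\Delta h|+\lambda(h\wedge\bar h)\big(m(0)+m(t)\big)+2N_3+\tfrac12tN_2 .\label{k}
\end{align}
\end{lemma}

\begin{proof}
Both claims are symmetric, so let $\sigma\le\bar\sigma$. For $s\ge\bar\sigma$ we have $\Delta v=\Delta k$. For $s<\bar\sigma$ we have $\Delta v=\Delta h$, unless $0<\sigma\le s$, in which case we use \eqref{crude}. Thus
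\[
W\le t|\Delta h|+\int_0^t|\Delta k|\,ds+\bar h(\bar\sigma-\sigma)\one_{\{0<\sigma\le t\}} .
\]
If $\sigma>0$, then $\Delta p(0)=-\Delta w_0$, so \eqref{delay} with weight $1$ gives \eqref{W}.

Next let $s=t\wedge\sigma$, $\beta=\alpha(y(s))-\alpha(y_0)$, and $\bar\beta=\alpha(\bar y(s))-\alpha(\bar y_0)$. Then $|\beta|,|\bar\beta|\le1$ and $|\Delta\beta|\le\lambda(m(0)+m(t))$. By \eqref{stopped},
\[
|\Delta k(s)-\Delta k(0)|=|\Delta(h\beta)|\le|\Delta h|+(h\wedge\bar h)|\Delta\beta| .
\]
If $s<t$, then $s=\sigma$ and $k$ is constant on $[s,t]$. By \eqref{stopped}, \eqref{acceleration}, and \eqref{delay}, the change of $\bar k$ on this interval is at most
\[
\lambda\big(|\bar U_0|+\tfrac14t\bar H_\infty\big)\bar h(\bar\sigma-\sigma)\le2N_3+\tfrac12tN_2 .\qedhere
\]
\end{proof}

The metric controls the right-hand side of \eqref{W} in $L^2$, whereas \eqref{system U} calls for $\|W\|_1$. The next lemma bridges the two. It rests on the fact that at a label that breaks, either the energy density is large or the two data are far apart.

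\begin{lemma}\label{lem:L1}
Let $\bar X_0$ be normalized, $H_\infty,\bar H_\infty\le M$, and $\theta=\sqrt{4+t^2}$. Suppose that $0\le\Phi\le t\bar h$, and that $\Phi$ vanishes unless $\sigma$ or $\bar\sigma$ lies in $(0,t]$. Then
\[
\|\Phi\|_1\le\sqrt M\big(\theta\|\Phi\|_2+2t\|\Delta q_0\|_2\big).
\]
\end{lemma}

\begin{proof}
Where $\Phi>0$, formula \eqref{explicit} gives $q_0\le\frac14t^2h$ or $\bar q_0\le\frac14t^2\bar h$, and hence
\[
1=\bar q_0+\bar h\le|\Delta q_0|+\tfrac14\theta^2(h+\bar h).
\]
The set $E=\{\theta^2(h+\bar h)\ge2\}$ has measure at most $M\theta^2$. Outside $E$, either $\Phi=0$ or $|\Delta q_0|\ge\frac12$. Thus $\Phi\le\Phi\one_E+2t\bar h|\Delta q_0|$. Now apply the Cauchy--Schwarz inequality, using $\|\bar h\|_2^2\le\|\bar h\|_1\le M$.
\end{proof}

\begin{theorem}\label{thm:lagrange}
Let $X_0\in\F_i^\alpha$ and $\bar X_0\in\F_{i,0}^\alpha$ with $H_\infty,\bar H_\infty\le M$. Then
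\[
\tilde d(S_tX_0,S_t\bar X_0)\le A(t)e^{tB(t)}\,\tilde d(X_0,\bar X_0),
\]
where, with $a=\lambda\sqrt M$ and $b=\lambda M$,
\begin{align*}
A(t)&=3+\tfrac32t+\sqrt M\big(1+\tfrac14t^2\big)+a\big(2+\tfrac54t+\tfrac38t^2\big)+b\big(2+\tfrac34t+\tfrac78t^2\big),\\
B(t)&=2+a+\big(\tfrac14\sqrt M+\tfrac12b\big)\sqrt{4+t^2}.
\end{align*}
\end{theorem}

\begin{proof}
Let $D(s)=\tilde d(S_sX_0,S_s\bar X_0)$, which is continuous by \eqref{explicit}, \eqref{stopped}, and dominated convergence. Put $\delta=D(0)$ and $I=\int_0^tD\,ds$. We have $\|\Delta k\|_2\le\|\Delta g\|_2+\|\Delta q\|_2\le D$ and $|\Delta H_\infty|\le\delta$. Since $\bar p^2\le\bar w_0^2\le\bar h\le1$, both $\|\bar p\|_2$ and $\|\bar h\|_2$ are at most $\sqrt M$. In particular,
\begin{equation}\label{Hh}
\lambda\|\Delta(H_\infty h)\|_2=\lambda\|\bar h\,\Delta H_\infty+H_\infty\Delta h\|_2\le(a+b)\delta .
\end{equation}
The function $\Phi=(W-t|\Delta h|)^+$ vanishes where neither solution has broken, and $\Phi\le t\bar h$ by \eqref{crude}. Lemma \ref{lem:L1} and \eqref{W}, with $\max(2,t)\le\theta$, give
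\begin{equation}\label{W1}
\|W\|_1\le t\|\Delta h\|_1+\sqrt M\big(\theta^2\delta+\theta I\big).
\end{equation}

We bound the increase $[\,\cdot\,]_0^t$ of each term of $D$. The norms of $\Delta h$ and $\Delta r$ are constant. Directly from \eqref{system},
\begin{equation}\label{inc first}
\begin{aligned}
\big[\|\Delta y\|_\infty\big]_0^t&\le\int_0^t\|\Delta U\|_\infty\,ds,&\qquad\big[\|\Delta U\|_\infty\big]_0^t&\le\tfrac14\|W\|_1,\\
\big[\|\Delta q\|_2\big]_0^t&\le\int_0^t\|\Delta w\|_2\,ds,&\big[\|\Delta w\|_2\big]_0^t&\le\tfrac12\|W\|_2 .
\end{aligned}
\end{equation}
From $g=q+k$ and \eqref{k},
\begin{equation}
\begin{aligned}
\big[\|\Delta g\|_2\big]_0^t&\le\int_0^t\big(\|\Delta w\|_2+a\|\Delta U\|_\infty\big)ds\\
&\quad+\|\Delta h\|_2+2a\delta+2\|N_3\|_2+\tfrac12t\|N_2\|_2 .
\end{aligned}
\end{equation}
For the remaining terms write $U(t)=U_0+Q$, so that $|Q|\le\frac14tH_\infty$ and $|\Delta Q|\le\frac14\|W\|_1$. For $\psi=h$ and $\psi=p(t)$, the identity $\Delta(Q\psi)=\bar\psi\,\Delta Q+Q\,\Delta\psi$ gives
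\[
\lambda\|\Delta(Q\psi)\|_2\le\tfrac14a\|W\|_1+\tfrac14t\lambda H_\infty\|\Delta\psi\|_2 .
\]
Lemma \ref{lem:delay} gives $\lambda|\Delta(U_0p(t))|\le N_3$ and $|\Delta g_2(t)|\le N_2$. The latter implies $\lambda H_\infty|\Delta p(t)|\le N_2+\lambda\bar p(t)|\Delta H_\infty|$. With \eqref{Hh} we obtain
\begin{equation}\label{inc last}
\begin{aligned}
\big[\lambda\|\Delta(Uh)\|_2\big]_0^t&\le\tfrac14a\|W\|_1+\tfrac14tb\delta,\\
\big[\|\Delta g_2\|_2\big]_0^t&\le\tfrac12t(a+b)\delta,\\
\big[\|\Delta g_3\|_2\big]_0^t&\le\tfrac12t\lambda\|\Delta(U_0h)\|_2+\tfrac14a\|W\|_1+\tfrac14t\big(\|N_2\|_2+a\delta\big).
\end{aligned}
\end{equation}

Add \eqref{inc first}--\eqref{inc last}, and insert \eqref{W} for $\|W\|_2$, \eqref{W1} for $\|W\|_1$, and the definitions of $N_2$ and $N_3$ together with \eqref{Hh}. The integrals of $\|\Delta U\|_\infty$, $\|\Delta w\|_2$, and $\|\Delta k\|_2$ add up to at most $(2+a)I$. The other terms without a factor $\sqrt M$, $a$, or $b$ are
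\begin{multline*}
\|\Delta w_0\|_2+(1+t)\|\Delta h\|_2+\tfrac14t\|\Delta h\|_1+\tfrac32t\lambda\|\Delta(U_0h)\|_2\\
+\tfrac34t\|\Delta g_2(0)\|_2+2\|\Delta g_3(0)\|_2\le\big(2+\tfrac32t\big)\delta .
\end{multline*}
What is left is
\[
\Big(2a+\tfrac12at+(a+b)\big(\tfrac34t+\tfrac38t^2\big)\Big)\delta+\big(\tfrac14\sqrt M+\tfrac12b\big)\big(\theta^2\delta+\theta I\big).
\]
Altogether $D(t)\le A(t)\delta+B(t)\int_0^tD\,ds$. Since $A$ and $B$ are nondecreasing, Gronwall's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
For all $Y_0,\bar Y_0\in\D_0^{\alpha,M}$ and $t\ge0$,
\[
d_M(t,Y_0,\bar Y_0)\le e^{t/4}A(t)e^{tB(t)}\,d_M(0,Y_0,\bar Y_0).
\]
\end{theorem}

\begin{proof}
Relabeling both arguments of $\tilde d$ by the same $f\in G$ leaves the $L^\infty$ and $L^1$ terms unchanged. The other terms are $L^2$ norms of densities, and $\|(\psi\circ f)f_\xi\|_2^2\le\|f_\xi\|_\infty\|\psi\|_2^2$. So $\tilde d$ grows at most by the factor $\max(1,\|f_\xi\|_\infty)^{1/2}$.

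Let $X_0,\bar X_0\in\F_{i,0}^\alpha$ with $H_\infty,\bar H_\infty\le M$, and put $\varphi=y(t)+H$ and $\bar\varphi=\bar y(t)+\bar H$. By \eqref{lower}, $(\bar\varphi^{-1})_\xi\le e^{t/2}$. For every $f\in G$, \eqref{equivariance} and Theorem \ref{thm:lagrange} give
\begin{align*}
\tilde d\big((\Pi S_tX_0)\bullet(\varphi\circ f\circ\bar\varphi^{-1}),\Pi S_t\bar X_0\big)
&=\tilde d\big(S_t(X_0\bullet f)\bullet\bar\varphi^{-1},(S_t\bar X_0)\bullet\bar\varphi^{-1}\big)\\
&\le e^{t/4}A(t)e^{tB(t)}\,\tilde d(X_0\bullet f,\bar X_0).
\end{align*}
Take the infimum over $f$, exchange the roles of $X_0$ and $\bar X_0$, and add. The result is
\[
J(\Pi S_tX_0,\Pi S_t\bar X_0)\le e^{t/4}A(t)e^{tB(t)}J(X_0,\bar X_0).
\]
It remains to sum along a chain and take the infimum over all chains.
\end{proof}

\appendix
\section{The Lipschitz constant}

The constant in \cite[Theorem 4.18]{GN}, which corresponds to Theorem \ref{thm:lagrange}, is $\tilde Ce^{t\bar C}$. The final Eulerian estimate there has the constant $e^{t/2}\tilde Ce^{t\bar C}$. In our notation,
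\begin{align*}
\tilde C&=3+\tfrac32t+\tfrac12t^2+\tfrac3{16}t^3+\sqrt M\big(1+\tfrac14t+\tfrac14t^2+\tfrac1{16}t^3\big)\\
&\quad+a\big(5+2t+t^2+\tfrac38t^3\big)+b\big(3+\tfrac54t+\tfrac12t^2+\tfrac18t^3\big),\\
\bar C&=2+a+\big(\tfrac14\sqrt M+\tfrac12b\big)\big(2+\tfrac12t+\tfrac14t^2\big).
\end{align*}
We have $B\le\bar C$, because $\sqrt{4+t^2}\le2+\frac14t^2$. In $\tilde C-A$ the factor of $b$ is $1+\frac18t(t^2-3t+4)>0$, and all other coefficients are nonnegative. So Theorems \ref{thm:lagrange} and \ref{thm:main} imply the estimates of \cite{GN} with their stated constants.

For large times one can do better, because the Lagrangian system is an equation for $y$ alone. Below, $\mathcal P$ denotes universal polynomials in $t$, $\sqrt M$, and $\lambda$ with nonnegative coefficients, which may change from line to line.

\begin{corollary}
In Theorems \ref{thm:lagrange} and \ref{thm:main} the factor $A(t)e^{tB(t)}$ can be replaced by $\mathcal P\cosh(\frac12t\sqrt{\lambda M})$.
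\end{corollary}

\begin{proof}
We use the notation of the proof of Theorem \ref{thm:lagrange}. By \eqref{k}, $|\Delta k(s)|\le R+\lambda\bar h\,m(s)$ for $s\le t$, where
\[
R=|\Delta k(0)|+|\Delta h|+\lambda\bar h\,m(0)+2N_3+\tfrac12tN_2,\qquad\|R\|_2\le\mathcal P\delta .
\]
By \eqref{W}, the function $\Phi=(W-t|\Delta h|-\lambda\bar h\int_0^tm\,ds)^+$ satisfies $\|\Phi\|_2\le\mathcal P\delta$. Lemma \ref{lem:L1} then gives $\|W\|_1\le\mathcal P\delta+b\int_0^tm\,ds$, and \eqref{inc first} gives
\[
m(t)\le\mathcal P\delta+\frac b4\int_0^t(t-s)m(s)\,ds .
\]
Iterating, $m(t)\le\mathcal P\delta\cosh(\frac12t\sqrt b)$. Bounds of the same form follow for $\|\Delta k\|_2$, $\|W\|_1$, and $\|W\|_2$, and then by \eqref{inc first}--\eqref{inc last} for $D(t)$. The proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

\end{document}
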